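\documentclass[aps,pra,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\br}{{\bf r}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bx}{{\bf x}}
\newcommand{\TF}{{\rm TF}}
\newcommand{\vW}{{\rm vW}}
\newcommand{\ADA}{{\rm ADA}}

\begin{document}
\title{A convex nonlocal kinetic energy functional with exact linear response
and an exact single-orbital limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex decomposition of the density is used to build an orbital-free kinetic
energy functional for the two-dimensional Fermi gas. Like the average-density
approximation (ADA) of van Zyl {\it et al.}, it scales correctly and has the
exact energy and static response of the uniform gas. Unlike the ADA, it is
convex, never lies below the von Weizs\"acker energy, and is exact for every
single-orbital density. These properties also hold for a three-dimensional
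version. For $N\ge30$ ideal fermions in closed shells of a two-dimensional
harmonic trap, the relative error of the minimized energy is proved to be at
most $3/N$. The corresponding error of the ADA is proved to be at least
$(\ln N)/4N-O(1/N)$. All results are analytical.
\end{abstract}
\maketitle

\section{Introduction}

Density-functional theory obtains the ground state of a Fermi system by
minimizing
\begin{equation}\label{E}
E[\rho]=T_s[\rho]+E_{\rm int}[\rho]+\int d^2r\,v_{\rm ext}(\br)\rho(\br)
\end{equation}
at fixed particle number $N=\int\rho$. We set $\hbar=m=1$ and include two spin
states. The noninteracting kinetic energy (KE), $T_s[\rho]$, is then the
smallest value of ${\rm Tr}(-\frac12\nabla^2\gamma)$ among density matrices
$0\le\gamma\le2$ with density $\rho$. It is finite precisely when $\sqrt\rho$
belongs to the Sobolev space $H^1$~\cite{lieb,LLS}, which we assume throughout.

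An orbital-free theory replaces $T_s$ by an expression that requires no
orbitals. In two dimensions (2D), the traditional ingredients are the
Thomas-Fermi (TF) and von Weizs\"acker (vW) functionals, $T_\TF$ and $T_\vW$,
with energy densities
\begin{equation}
\tau_\TF=\frac\pi2\rho^2,\qquad \tau_\vW=\frac{|\nabla\rho|^2}{8\rho}.
\end{equation}
Several properties of $T_s$ guide the search for something better. It is convex
and scales as an inverse length squared. The Pauli energy, $T_s-T_\vW$, is
nonnegative~\cite{HO}, and vanishes for $N\le2$, when one orbital suffices.
Finally, the second functional derivative of $T_s$ at uniform density $\rho_0$
is $\pi F(q/2k_F)$, where $k_F=\sqrt{2\pi\rho_0}$ and~\cite{stern}
\begin{equation}\label{F}
F(\eta)=\begin{cases}1,&\eta\le1,\\
\big(1-\sqrt{1-\eta^{-2}}\big)^{-1},&\eta>1.\end{cases}
\end{equation}

These properties have proved hard to combine. The weighted-density
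approximation~\cite{alonso} removes the Pauli energy of one orbital, but does
not enforce the exact response. Nonlocal functionals in three dimensions (3D)
enforce the response~\cite{chacon,WT,garcia}, but some give energies that are
unbounded below~\cite{blanc}. Sun and Chen~\cite{sun} recently cured that
instability with a kernel that depends on a global functional of the density.
The jellium-with-gap functional of Bhattacharjee {\it et al.}~\cite{LJGM} is
designed to have a positive Pauli energy, with a parameter chosen to keep the
single-orbital error small. Neither is exact for one orbital.

In 2D, where the formal gradient corrections to $T_\TF$
vanish~\cite{holas,koivisto}, Trappe {\it et al.}~\cite{trappe} obtained quantum
corrections by working with the effective potential. The density functional
closest to our work is the average-density approximation (ADA) of van Zyl
{\it et al.}~\cite{vanzyl},
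\begin{equation}\label{ADA}
T_\ADA[\rho]=T_\vW[\rho]+\frac\pi2\int d^2r\,\rho(\br)
\int\frac{d^2q}{(2\pi)^2}\,e^{i\bq\cdot\br}\,
w_0\Big(\frac q{2k_F(\br)}\Big)\hat\rho(\bq).
\end{equation}
Here $k_F(\br)=\sqrt{2\pi\rho(\br)}$, and $w_0$ is the bounded solution of
\begin{equation}\label{ODE}
w_0-\tfrac12\eta w_0'=F-2\eta^2,\qquad w_0(\infty)=-\tfrac12 .
\end{equation}
The ADA reproduces Eq.~\eqref{F} and gives good density profiles in a variety of
traps~\cite{vanzyl,towers}. Its authors sought to make it exact in the
single-orbital limit as well, and showed that their construction cannot do so.
For two particles in a harmonic trap, the reported error is
$7\%$~\cite{towers}.

In this paper we give a functional that has all of the properties listed above.
We know of no earlier orbital-free approximation that does, in either 2D or 3D.
The functional is constructed and its properties are proved in Sec.~II. In
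Sec.~III we apply it to the harmonic trap, and show that it removes a spurious
logarithm present in the ADA energy. Section~IV discusses what has and has not
been established.

\section{A convex decomposition of the density}

The ADA evaluates its kernel at $k_F(\br)$, which depends nonlinearly on the
density. We instead treat the Fermi wave number as an independent variable
$k>0$, with chemical potential and pressure
\begin{equation}
\mu=\frac{k^2}2,\qquad P=\frac{\mu^2}{2\pi}.
\end{equation}
The identity
\begin{equation}\label{leg}
\mu\rho-P=\tau_\TF-\frac{(\mu-\pi\rho)^2}{2\pi}
\end{equation}
gives the familiar Legendre form $\tau_\TF=\sup_k(\mu\rho-P)$. Any term that is
convex in $\rho$ at fixed $k$ may be placed inside this supremum without
spoiling convexity. Near a uniform state, the supremum selects $k\simeq k_F$ by
itself.

We work either in the plane or with periodic functions. In the latter case,
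energies are integrated over one cell of area $\Omega$. The letter $C$ denotes
positive constants whose values may change.

\subsection{Construction of the two-dimensional functional}

We split the density into three fields,
\begin{equation}\label{split}
\rho=\nu+\xi+\zeta,\qquad 0\le\nu\le\rho,
\end{equation}
where $\xi\in L^2$, and $\nabla\xi$ and $\nabla^2\zeta$ are integrable. The
fields $\xi$ and $\zeta$ may have either sign. Each field is assigned a cost,
and the cheapest splitting is taken. This is the infimal convolution of convex
analysis, which has been used in a similar way in image
processing~\cite{chambolle}.

The field $\nu$ pays no TF energy. It is charged only when more than two of its
particles lie within a Fermi wavelength of some point, as measured by
\begin{equation}
N_k(\br)=\int_{|\bx|<2\pi/k}d^2x\,\nu(\br+\bx).
\end{equation}
Counting particles in this way is an idea borrowed from the weighted-density
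approximation~\cite{alonso} and from local exclusion bounds~\cite{exclusion}.

The field $\xi$ carries the response beyond TF theory. Define
\begin{equation}\label{b}
b(\eta)=\left[\frac{F(\eta)-1}{2\eta^2}\right]^{1/2}.
\end{equation}
This vanishes for $\eta\le1$, while $b^2=z(1+z)/2$ with
$z=\sqrt{1-\eta^{-2}}$ for $\eta>1$. Thus $b$ rises continuously from $0$ to
$1$, with $1-b=O(\eta^{-2})$. Let $\bg_k[\xi]$ be the filtered gradient whose
Fourier transform is $i\bq\,b(q/2k)\hat\xi(\bq)$. Its cost is
\begin{equation}\label{H}
H_k(\br)=\max_{|\bp|\le k}
\Big\{\tfrac12\bp\cdot\bg_k[\xi](\br)-\tfrac12\rho(\br)p^2\Big\},
\qquad 0\le H_k\le\frac{|\bg_k|^2}{8\rho},
\end{equation}
with equality on the right whenever $|\bg_k|\le2k\rho$.

The remainder $\zeta$ pays a local cost, $\frac14|\nabla^2\zeta|$, in place of
$H_k$. This will keep the long range of the filter from producing a logarithm at
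the edge of a cloud. The functional is
\begin{align}
T[\rho]&=\inf_{\nu,\xi,\zeta}\int d^2r\,\tau(\br),\label{T}\\
\tau&=\max\Big\{\tau_\vW,\ \tfrac14|\nabla^2\zeta|
+\sup_{k>0}\Big[\mu(\rho-\nu)+P\big(\tfrac12N_k-1\big)+H_k\Big]\Big\}.
\label{tau}
\end{align}

To see that the supremum is well defined, we show that for almost every $\br$
the vector $\bg_k[\xi](\br)$ is continuous in $k$ and obeys
\begin{equation}\label{maximal}
|\bg_k[\xi]-\nabla\xi|\le k\,\xi^*\quad\hbox{for all }k,
\qquad \|\xi^*\|_2\le C\|\xi\|_2,
\end{equation}
for some function $\xi^*$. We use the Mellin transform method~\cite{cowling}.
The function $\beta(t)=e^t[1-b(e^t)]$ is absolutely continuous. Both $\beta$ and
$\beta'$ decay exponentially, and the only singularity of $\beta'$ is of order
$t^{-3/4}$ at $t=0^+$. Hence $\beta,\beta'\in L^{5/4}$. Write
$\beta(t)=\int d\omega\,c(\omega)e^{i\omega t}$. The Hausdorff-Young inequality
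gives $(1+|\omega|)c\in L^5$, and H\"older's inequality then gives $c\in L^1$.
Since $q[1-b(q/2k)]=2k\beta(\ln(q/2k))$,
\begin{equation}
\nabla\xi-\bg_k[\xi]=2k\int d\omega\,c(\omega)(2k)^{-i\omega}{\bf A}_\omega\xi,
\end{equation}
where ${\bf A}_\omega$ multiplies the Fourier transform by
$i(\bq/q)q^{i\omega}$ and has norm at most one on $L^2$. Taking
$\xi^*=2\int d\omega\,|c(\omega)||{\bf A}_\omega\xi|$ proves
Eq.~\eqref{maximal}. Continuity in $k$ follows by dominated convergence.

Upper bounds on $T$ come from choosing a splitting. Lower bounds come from
choosing bounded test fields $k(\br)\ge0$ and $\bp(\br)$, with $|\bp|\le k$, in
Eqs.~\eqref{H} and \eqref{tau}. Where $k=0$ we simply use $\tau\ge0$. Exchanging
the order of integration in the $N_k$ term gives, for every splitting,
\begin{equation}\label{test}
\int\tau\ge\int\Big\{\mu\rho-P+(W-\mu)\nu+\tfrac14|\nabla^2\zeta|
+\tfrac12\bp\cdot\bg_{k(\br)}[\xi]-\tfrac12\rho p^2\Big\},
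\end{equation}
where
\begin{equation}\label{W}
W(\br')=\frac1{4\pi}\int_{k(\br)|\br-\br'|<2\pi}d^2r\,\mu(\br)^2 .
\end{equation}
In particular, with $\bp=0$,
\begin{equation}\label{lower}
W\ge\mu\ \hbox{everywhere}\quad\Longrightarrow\quad
T[\rho]\ge\int(\mu\rho-P)\ \ \hbox{for all }\rho .
\end{equation}
For constant $k$, one finds $W=(\pi^2/2)\mu$, so the condition holds with room
to spare.

\subsection{Exact properties}

{\it (a) $T$ is convex and invariant under rigid motions, and
$T[\lambda^2\rho(\lambda\br)]=\lambda^2T[\rho]$.}

The constraints in Eq.~\eqref{split} define a convex set of
$(\rho,\nu,\xi,\zeta)$. On this set, $\tau(\br)$ is built from linear and convex
functions by sums and suprema, so it is jointly convex. Minimizing a jointly
convex function over some of its arguments leaves a convex function of the rest.
The invariance is evident. If all fields are scaled like $\rho$, and
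$(k,\bp)\to\lambda(k,\bp)$, then $N_k$ is unchanged and each term of $\tau$
acquires a factor $\lambda^4$. This gives the scaling law.

\medskip
{\it (b) $T\ge T_\vW$ always, and $T=T_\vW=T_s$ for every density in the plane
with $N\le2$. More generally, if no disc of radius $D$ holds more than two
particles, then}
\begin{equation}\label{dissoc}
0\le T-T_\vW\le2\pi^4N/D^2 .
\end{equation}

The lower bound is built into Eq.~\eqref{tau}. For the rest, take $\nu=\rho$ and
$\xi=\zeta=0$, so that the square bracket is $P(\frac12N_k-1)$. If $N\le2$, this
is never positive. In the general case, it can be positive only for $k<2\pi/D$,
and there
\[
\tfrac12PN_k\le\pi^3\int d^2x\,\frac{\rho(\br+\bx)}{\max(D,|\bx|)^4}.
\]
Integration over $\br$ gives Eq.~\eqref{dissoc}. The Pauli energy therefore also
disappears when any number of compact single-orbital fragments are pulled apart.

\medskip
{\it (c) The uniform gas and its linear response are exact. For any $\rho_0>0$
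and any real, smooth, periodic $f=\sum_\bq f_\bq e^{i\bq\cdot\br}$, the density
$\rho=\rho_0+\epsilon f$ satisfies}
\begin{equation}\label{LR}
T[\rho]=T_\TF[\rho]+\frac\pi2\,\epsilon^2\Omega\sum_\bq
\big[F(q/2k_0)-1\big]|f_\bq|^2+o(\epsilon^2),\qquad k_0=\sqrt{2\pi\rho_0}.
\end{equation}

Let $\bg=\bg_{k_0}[f]$. By Eq.~\eqref{b}, the second term on the right equals
$\epsilon^2\int|\bg|^2/8\rho_0$.

For the upper bound, take $\nu=0$, $\xi=\epsilon f$ and $\zeta=\rho_0$. The
square bracket in Eq.~\eqref{tau} is at most
\begin{equation}\label{bracket}
\tau_\TF-\frac{(\mu-\pi\rho)^2}{2\pi}+\frac{|\bg_k[\rho]|^2}{8\rho}.
\end{equation}
Since $|\bg_k[\rho]|\le|\epsilon|\sum q|f_\bq|$ for all $k$, this exceeds
$\tau_\TF$ only if $k=k_0+O(\epsilon)$. For such $k$, continuity of $b$ gives
$\bg_k[\rho]=\epsilon\bg+o(\epsilon)$ uniformly in $\br$. Also
$\tau_\vW=O(\epsilon^2)<\tau_\TF$, so the upper bound follows.

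For the lower bound, we must show that no other splitting does better. Use
Eq.~\eqref{test} with $k=k_F(\br)$ and $\bp=\epsilon\bg/2\rho_0$. The term
linear in $\xi$ is $\int U\xi$, where $U$ has Fourier coefficients
\begin{equation}
U_\bq=-\frac{i}{2\Omega}\int d^2r\;\bq\cdot\bp(\br)\,
b\Big(\frac q{2k_F(\br)}\Big)e^{-i\bq\cdot\br}.
\end{equation}
This is immediate for trigonometric polynomials $\xi$, and extends to all
admissible $\xi$ by Eq.~\eqref{maximal}. For $q>4\max k_F$, each spatial
derivative of $\bp\,b(q/2k_F)$ is $O(\epsilon)$ uniformly in $q$, so that
$U_\bq=O(\epsilon q^{-j})$ for every $j$. The finitely many other coefficients
are $O(\epsilon)$, and $U_{\bf 0}=0$. Thus $U=\nabla^2\phi$, with $U$ and $\phi$
smooth and uniformly $O(\epsilon)$. Substituting $\xi=\rho-\nu-\zeta$, we obtain
\begin{equation}
\int\tau\ge T_\TF+\int(W-\mu-U)\nu
+\int\big(\tfrac14|\nabla^2\zeta|-\phi\nabla^2\zeta\big)
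+\int\big(U\rho-\tfrac12\rho p^2\big).
\end{equation}
For small $\epsilon$, the first two integrals on the right are nonnegative,
because $W/\mu\to\pi^2/2$ uniformly and $|\phi|<\frac14$. The last does not
depend on the splitting, and equals
\[
\int\Big(\tfrac12\bp\cdot\bg_{k_F(\br)}[\rho]-\tfrac12\rho p^2\Big)
=\epsilon^2\int\frac{|\bg|^2}{8\rho_0}+o(\epsilon^2).
\]
This proves Eq.~\eqref{LR} for all wave vectors, including $q=2k_0$.

\medskip
{\it (d) There are no gradient corrections of any order. If
$\rho(\br)=f(\epsilon\br)$, with $f$ smooth, positive and periodic, then
$T/T_\TF=1+O(\epsilon^j)$ for every $j$ as $\epsilon\to0^+$.}

With $k=k_F(\br)$, we again have $W/\mu\to\pi^2/2$ uniformly, so
Eq.~\eqref{lower} gives $T\ge T_\TF$. In the other direction, take $\xi=\rho$
and $\nu=\zeta=0$. Then Eq.~\eqref{bracket} applies, with
$|\bg_k[\rho]|\le\epsilon\sum_{q>2k/\epsilon}q|f_\bq|$. Only $k$ near
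$k_F(\br)$ can raise it above $\tau_\TF$, and for such $k$ the sum is smaller
than any power of $\epsilon$. As before, $\tau_\vW<\tau_\TF$. The result agrees
with the formal 2D gradient expansion~\cite{holas,koivisto}.

\medskip
{\it (e) There is a universal constant $C$ such that
$C^{-1}T_s\le T\le CT_s$ for every density in the plane.}

The Lieb-Thirring~\cite{LT} and Hoffmann-Ostenhof~\cite{HO} inequalities give
$T_\TF+T_\vW\le CT_s$, and Lewin, Lieb and Seiringer~\cite{LLS} proved that
$T_s\le C(T_\TF+T_\vW)$. It is therefore enough to compare $T$ with
$T_\TF+T_\vW$.

For $\xi=\rho$ and $\nu=\zeta=0$, Eq.~\eqref{maximal} gives
$H_k\le\tau_\vW+\mu\rho^*$. Hence
$\tau\le\tau_\vW+\frac\pi2(\rho+\rho^*)^2$, and $T\le T_\vW+CT_\TF$.

Conversely, take any splitting and set $n=\rho-\nu$. Dropping nonnegative terms
in Eq.~\eqref{tau} shows that $\frac\pi2n^2\le\tau$, and that
$N_k\le2+2\tau/P$ for all $k$. Let $M$ be the Hardy-Littlewood maximal operator
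and $\psi=\sqrt\rho$. Almost everywhere, $\psi(\br)$ differs from its average
over a disc of radius $s$ about $\br$ by at most
$CsM|\nabla\psi|(\br)$~\cite{hedberg}. With $s=2\pi/k$, this gives
\[
\rho\le C\Big[Mn+k^2N_k+\frac{(M|\nabla\psi|)^2}{k^2}\Big]
\le C\Big[Mn+k^2+\frac{\tau+(M|\nabla\psi|)^2}{k^2}\Big].
\]
Optimizing over $k$ at each point yields
$\rho^2\le C[(Mn)^2+\tau+(M|\nabla\psi|)^2]$. Since $M$ is bounded on $L^2$, we
have $T_\TF\le C\int\tau$. Together with (b), this completes the proof.

\medskip
The construction is not restricted to 2D. In 3D, we replace discs by balls and
set
\begin{equation}
P=\frac{k^5}{15\pi^2},\qquad b^2=\frac{F_3-1}{3\eta^2},\qquad
\frac1{F_3}=\frac12+\frac{1-\eta^2}{4\eta}\ln\left|\frac{1+\eta}{1-\eta}\right|.
\end{equation}
This $b$ is continuous, positive and bounded, and is analytic in $\eta^{-2}$ at
infinity, where it equals one. Its derivative has only a logarithmic
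singularity, so Eq.~\eqref{maximal} remains valid. The function $\mu\rho-P$
still has a unique, nondegenerate maximum at $k_F$. For constant $k$, we have
$W=\frac12P\cdot\frac{4\pi}3(2\pi/k)^3=(32\pi^2/45)\mu>\mu$. These are the only
facts used in the proofs of (a), of the first sentence of (b), and of (c). Those
statements therefore hold in 3D, with $\pi(F-1)$ replaced by the Lindhard value
$(\pi^2/k_0)(F_3-1)$, where $k_0=(3\pi^2\rho_0)^{1/3}$.

\subsection{The ground state as a convex program}

With $T$ in place of $T_s$, Eq.~\eqref{E} becomes a single minimization over
three scalar fields, whatever the value of $N$. If $E_{\rm int}$ is convex, as
it is for the ideal gas or the Coulomb Hartree energy, every local minimum is
global. Moreover,
\begin{equation}
H_k=\min_{\bf u}\Big\{\frac{u^2}{8\rho}+\frac k2|\bg_k-{\bf u}|\Big\}.
\end{equation}
On a spatial grid with a finite set of $k$ values, the ideal-gas problem is thus
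a second-order cone program. All of its nonlocality lies in convolutions with
fixed kernels.

The ADA has no such guarantee, as it violates both convexity and the vW bound at
every particle number. Consider the elongated cloud
$\rho_\lambda(x,y)=\lambda f(\lambda x)h(y)$. Here $h$ is a normalized Gaussian,
and $f$ is a positive combination of Gaussians with $\int f=N$. As
$\lambda\to0$, we have $k_F\le C\sqrt\lambda$. Write
$w_0=(w_0+\frac12)-\frac12$ in Eq.~\eqref{ADA}. The contribution of
$w_0+\frac12$ to the $\bq$ integral is bounded, uniformly in $\br$, by
\[
\lambda\int d^2q\,|\hat f(q_x)\hat h(q_y)|
\sup_{\eta\ge|q_y|/(C\sqrt\lambda)}\big|w_0(\eta)+\tfrac12\big|=o(\lambda).
\]
It follows that
\begin{equation}
T_\ADA[\rho_\lambda]=T_\vW[\rho_\lambda]
-\frac{\pi\lambda}4\int f^2\int h^2+o(\lambda),\qquad
T_\vW[\rho_\lambda]=N\int\frac{h'^2}{8h}+O(\lambda^2).
\end{equation}
The Pauli energy is negative for small $\lambda$. The leading dependence on $f$
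is strictly concave, so convexity fails between any two distinct choices of $f$
once $\lambda$ is small enough.

\section{Application: The ideal gas in a harmonic trap}

We now take $E_{\rm int}=0$ and $v_{\rm ext}=r^2/2$, the test case of
Ref.~\cite{vanzyl}. The exact closed-shell energy, the TF energy and the TF
radius are
\begin{equation}\label{exact}
E_{\rm ex}=\frac N3\sqrt{1+4N},\qquad E_\TF=\frac23N^{3/2},\qquad
R=\sqrt2\,N^{1/4}.
\end{equation}
Let $E_N$ and $E_N^\ADA$ be the infima of the energy over all $N$-particle
densities, computed with $T$ and $T_\ADA$, respectively. For $N\le2$, property
(b) shows that $T$ gives the exact energy and density. In the rest of this
section, $N\ge30$.

\subsection{Tests using a prescribed density}

We first evaluate both functionals on a TF profile with a rounded edge,
\begin{equation}\label{trial}
\rho=\frac{\sigma(t)}\pi,\qquad t=\mu_1-\frac{r^2}2,\qquad
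\sigma(t)=\begin{cases}t,&t\ge a,\\ (t+a)^2/4a,&|t|\le a,\\ 0,&t\le-a,
\end{cases}
\end{equation}
with $a^3=\sqrt N/2=R^2/4$. We call $t>a$ the interior and $|t|\le a$ the rim.
Since $d^2r=2\pi|dt|$, normalization requires $\mu_1^2+a^2/3=N$, and so
$a<\mu_1<\sqrt N$. The TF and potential energy densities add up to
\begin{equation}\label{ident}
\tau_\TF+v_{\rm ext}\rho=\mu_1\rho-\frac{t_+^2}{2\pi}
+\frac{\sigma^2-2t\sigma+t_+^2}{2\pi},
\end{equation}
where $t_+=\max(t,0)$. The last term vanishes outside the rim. Integrating,
\begin{equation}\label{TFpart}
T_\TF+\int v_{\rm ext}\rho=\mu_1N-\frac{\mu_1^3}3+\frac{a^3}{15}
\le E_\TF+\frac{\sqrt N}{30}.
\end{equation}

For the new functional, take $\zeta=\rho$ and $\nu=\xi=0$, so that
$\tau=\max\{\tau_\vW,\tau_\TF+\frac14|\nabla^2\rho|\}$. We have
\begin{equation}
\nabla^2\rho=\frac{r^2\sigma''-2\sigma'}\pi,\qquad
\tfrac14|\nabla^2\rho|\le Q\equiv\frac{r^2\sigma''+2\sigma'}{4\pi}.
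\end{equation}
In the interior, $\tau_\vW=r^2/8\pi t\le a^3/2\pi t\le\tau_\TF$. On the rim,
$\tau_\vW=r^2\sigma''/4\pi\le Q$. Thus $\tau\le\tau_\TF+Q$ everywhere. Since
$\int Q=2\mu_1$,
\begin{equation}\label{upper}
E_N\le E_\TF+\tfrac{61}{30}\sqrt N .
\end{equation}

To treat the ADA, we first put it in a convenient real-space form. Let
$Y=(w_0-1)/\eta^2$. Equation~\eqref{ODE} becomes $\eta Y'=4(1-b^2)$, with
$Y(\infty)=0$. An integration by parts gives
\begin{equation}
Y(\eta)=-4\int_1^\infty\ln_+(\eta'/\eta)\,db^2(\eta'),
\end{equation}
where $db^2$ is a probability measure with a finite first moment. With
$\eta=q/2k_F(\br)$, we have $\frac\pi2\rho(\br)(w_0-1)=q^2Y/16$. The inverse
Fourier transform of $\ln_+(\kappa/q)$ is $[1-J_0(\kappa x)]/2\pi x^2$.
Equation~\eqref{ADA} therefore reads
\begin{equation}\label{rep}
T_\ADA=T_\TF+T_\vW+\int d^2r'\,I(\br')\nabla^2\rho(\br'),\qquad
I(\br')=\frac1{8\pi}\int d^2r\,\frac{G\big(k_F(\br)|\br-\br'|\big)}{|\br-\br'|^2},
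\end{equation}
where $G(u)=\int[1-J_0(2\eta u)]\,db^2(\eta)$. The bounds
$0\le1-J_0(x)\le\min(2,x)$ and $|J_0(x)|\le x^{-1/2}$ imply
\begin{equation}\label{G}
0\le G(u)\le\min(2,Cu),\qquad |G(u)-1|\le u^{-1/2}.
\end{equation}
In particular, $I\ge0$, and only points $\br$ in the cloud contribute to it. We
estimate three contributions for large $R$, noting that the rim has a width of
order $\ell=R^{-1/3}$.

The vW energy is
\begin{equation}\label{c1}
T_\vW\le\frac{R^2}4\ln\frac{\mu_1}a+\mu_1=\tfrac13R^2\ln R+O(R^2).
\end{equation}

Next, let $\br'$ lie on the rim, and put $x=|\br-\br'|$. Points with $x<\ell$
have $k_F\le C/\ell$ and contribute $O(1)$ to $I$, since $G\le Cu$. Rim points
with $x>\ell$ also contribute $O(1)$, since $G\le2$ and the rim area within
distance $x$ is at most $C\ell x$. The remaining points are in the interior,
where $k_F\ge1/\ell$. They lie in a half-plane whose boundary passes within
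$C\ell$ of $\br'$, and so occupy an angle of at most $\pi+C\ell/x$ at distance
$x$. Hence
\[
I(\br')\le C+\frac1{8\pi}\int_\ell^{3R}\frac{dx}x
\Big(\pi+\frac{C\ell}x\Big)\Big(1+\sqrt{\frac\ell x}\,\Big)
=\tfrac16\ln R+O(1).
\]
On the rim, $\nabla^2\rho\le r^2\sigma''/\pi$, which integrates to
$4\mu_1\le2R^2$. Therefore
\begin{equation}\label{c2}
\int_{\rm rim}I\,\nabla^2\rho\le\tfrac13R^2\ln R+O(R^2).
\end{equation}

Finally, let $\br'$ lie in the interior, with $t=t(\br')$. For $x\le t/4R$, we
have $t(\br)\ge t/2$, and so $k_F(\br)\ge\sqrt t$. Keeping only the annulus
$t^{-1/2}<x<t/4R$ and using Eq.~\eqref{G} gives
$I\ge\frac14\ln(t^{3/2}/4R)-\frac12$. This holds trivially if the annulus is
empty. Since $\nabla^2\rho=-2/\pi$ in the interior,
\begin{equation}\label{c3}
\int_{\rm interior}I\,\nabla^2\rho
\le-\int_a^{\mu_1}dt\,\Big[\ln\frac{t^{3/2}}{4R}-2\Big]=-R^2\ln R+O(R^2).
\end{equation}

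Equations~\eqref{c1}--\eqref{c3} add up to $-\frac13R^2\ln R+O(R^2)$. With
Eq.~\eqref{TFpart}, the variational principle gives
\begin{equation}\label{ADAupper}
E_N^\ADA\le E_\TF-\tfrac16\sqrt N\ln N+C\sqrt N .
\end{equation}

\subsection{Tests using the minimized energy}

Minimization can only lower the ADA energy further. For the new functional, we
now show that no density has an energy below $E_\TF$. Take the test field
$\mu(\br)=(\sqrt N-r^2/2)_+$. If $W\ge\mu$, then Eq.~\eqref{lower} gives
\begin{equation}\label{lowerHO}
T[\rho]+\int v_{\rm ext}\rho\ge N^{3/2}-\int P=E_\TF
\end{equation}
for every $N$-particle density.

To verify the condition, fix $\br'$ with $t\equiv\mu(\br')>0$, and set
\begin{equation}
m=\max\{t,(4R^2)^{1/3}\},\qquad s^2=8/m,
\end{equation}
so that $Rs\le\sqrt2\,m$. On the disc $\br=\br'+\bx$, $|\bx|<s$, we have
$\mu=(t-\br'\cdot\bx-x^2/2)_+\le(1+\sqrt2)m$. Therefore
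\begin{equation}\label{incl}
k(\br)^2x^2\le16(1+\sqrt2)<4\pi^2 .
\end{equation}
The whole disc thus contributes to Eq.~\eqref{W}, and
$W\ge\frac14s^2\langle\mu^2\rangle$, where the brackets denote the average over
the disc. There are two cases.

If $m=t$, then $t^2\ge4N^{1/3}>12$. Since $\langle\mu\rangle\ge t-s^2/4$,
\begin{equation}\label{case1}
W\ge2t\,(1-2/t^2)^2>t .
\end{equation}

If $m>t$, let $x_1$ be the component of $\bx$ along $\br'$. The weight
$1-x_1/s$ is nonnegative, with mean square $5/4$, and
\[
\langle\mu\,(1-x_1/s)\rangle\ge B\equiv t+\tfrac14s(r'-s).
\]
In this case $r'^2=R^2-2t\ge R^2(1-2N^{-1/3})\ge R^2/4$, so that
$r'=R-2t/(R+r')\ge R-4t/3R$. Writing $\theta=s/R=\sqrt2\,N^{-1/3}<0.46$, we find
$B\ge t(1-\theta/3)+\frac14sR(1-\theta)$. Now apply the Cauchy-Schwarz
inequality, followed by $(u+v)^2\ge4uv$ and $s^3R=8\sqrt2$:
\begin{equation}\label{case2}
W\ge\frac{s^2B^2}5\ge\frac{8\sqrt2}5\Big(1-\frac\theta3\Big)(1-\theta)\,t>t .
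\end{equation}
This establishes Eq.~\eqref{lowerHO}.

For closed shells, Eq.~\eqref{exact} gives
$\sqrt N/18\le E_{\rm ex}-E_\TF\le\sqrt N/12$. Equations~\eqref{upper} and
\eqref{lowerHO} then show that
$-\sqrt N/12\le E_N-E_{\rm ex}\le2\sqrt N$. Together with Eq.~\eqref{ADAupper},
we arrive at
\begin{equation}\label{main}
\frac{|E_N-E_{\rm ex}|}{E_{\rm ex}}\le\frac3N,\qquad\qquad
\frac{E_{\rm ex}-E_N^\ADA}{E_{\rm ex}}\ge\frac{\ln N}{4N}-\frac CN .
\end{equation}
The order $1/N$ is that of the shell structure itself. Indeed, the exact energy
exceeds $E_\TF$ by about $\sqrt N/12$ for closed shells, and by $\sqrt N/3$ for
half-filled shells. Table~\ref{tab} summarizes the comparison.

\begin{table}[ht]
\centering
\begin{tabular}{l c c c}
\hline\hline
 & TF & ADA & Eq.~\eqref{T}\\
\hline
Exact response at all wave vectors & no & yes & yes\\
Exact for every density with $N\le2$ & no & no & yes\\
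Nonnegative Pauli energy & no & no & yes\\
Convex & yes & no & yes\\
Relative energy error, closed shells & $\ \simeq1/8N\ $ &
$\ \ge(\ln N-C)/4N\ $ & $\ \le3/N$\\
\hline
\end{tabular}
\caption{Properties of three 2D kinetic energy functionals. The last row refers
to the harmonic trap with $N\ge30$.}
\label{tab}
\end{table}

A slow growth of the ADA error is already visible in Table~I of
Ref.~\cite{vanzyl}, where the exact density is used as input. The KE deficit
listed there, divided by $\sqrt N$, rises steadily from $0.25$ at $N=30$ to
$0.60$ at $N=420$. Note that Eq.~\eqref{main} concerns the true infimum. At
$N=420$, that table gives $E_{\rm ex}-E_N^\ADA\ge12.2$, whereas the tabulated
self-consistent KE and the virial theorem give $7.0$. The two published numbers
are therefore not compatible with that solution being an exact global minimum.

The absence of a logarithm for the new functional is not special to harmonic
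confinement. Let $v_{\rm ext}=\Lambda V$, where $V$ is smooth and tends to
infinity. Fix a level $V_*>\min V$ on which $\nabla V\ne0$, and let
$N=(\Lambda/\pi)\int(V_*-V)_+$. The TF kinetic energy is then proportional to
$N^2$, and for large $\Lambda$,
\begin{equation}\label{general}
0\le E_N-E_\TF\le CN,
\end{equation}
where $C$ depends on $V$ and $V_*$.

For the upper bound, use $\rho=\sigma(t)/\pi$ with $t=\mu_1-v_{\rm ext}$, where
$\mu_1$ fixes the particle number. Take $a$ to be a multiple of $\Lambda^{2/3}$
large enough that $4a^3\ge|\nabla t|^2$ in the cloud. Then
$\mu_1/\Lambda\to V_*$, and the rim has area $O(a/\Lambda)$. The first two terms
on the right of Eq.~\eqref{ident} integrate to at most $E_\TF$, by
Eq.~\eqref{leg}, and the last to $O(a^3/\Lambda)=O(\Lambda)$. As before,
$\tau\le\tau_\TF+Q$, now with
$Q=(\sigma''|\nabla t|^2+\sigma'|\nabla^2t|)/4\pi$, and $\int Q=O(\Lambda)$.

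For the lower bound, take $\mu=\Lambda(V_*-V)_+$. Define $m$ and $s$ as above,
with $R$ replaced by the local force $K=\Lambda|\nabla V(\br')|$. Since
$\nabla V\neq0$ at the edge, $m\ge\Lambda^{2/3}/C$. The error in linearizing
$v_{\rm ext}$ on the disc is therefore $O(\Lambda s^2)=o(m)$, uniformly in
$\br'$, and the disc still contributes in full. The two cases now give
$W\ge(2-o(1))t$ and $W\ge(s^3K/5-o(1))t$, with $s^3K=8\sqrt2$. Both exceed $t$,
so Eq.~\eqref{lower} completes the proof of Eq.~\eqref{general}.

\section{Closing remarks}

The incompatibility between the uniform gas and the single-orbital limit found
in Ref.~\cite{vanzyl} is a feature of the ADA, and can be avoided in an
orbital-free theory. Equation~\eqref{T} is exact in both limits and has the full
linear response. It also shares the convexity, scaling and vW bound of the true
functional. In a harmonic trap, its energy error is of the order of the shell
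correction, while that of the ADA is larger by a factor that grows without
bound.

These gains have a price. The functional is not smooth, and evaluating it
requires a convex minimization over auxiliary fields. It also contains two
conventional constants, namely the coefficient $\frac14$ of $|\nabla^2\zeta|$
and the radius $2\pi/k$. In 2D, the proofs of (a)--(e) apply, with modified
constants, to any positive coefficient and to any radius $c/k$ with $c>\sqrt8$.
We have defined energies as infima, and have not addressed the existence or
uniqueness of minimizers for $N>2$.

No numerical calculations have been performed. The advantage in
Eq.~\eqref{main} is asymptotic, and for $30\le N\le420$ the bound $3/N$ is larger
than the reported ADA errors. We therefore make no claim about which functional
is more accurate in that range, or about density profiles for $N>2$. Solving the
convex program of Sec.~II\,C for the traps of Ref.~\cite{towers} would settle
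both questions.

\end{document}
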